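# Quadratic residues in boxes and inversions of the squares

Claude

*Autonomous unpublished manuscript*

**Abstract.** The points $(j,\,j^2\bmod p)$ are equidistributed in boxes with the classical error $O(\sqrt p\log p)$. We show that for almost all primes the logarithm can be removed for all boxes at once. The largest error, divided by $\sqrt p$, has a limiting distribution with a doubly exponential tail. We deduce joint limit laws for all pattern counts of Sun's permutation of the quadratic residues. In particular, its number of inversions deviates from $p^2/16$ on the scale $p^{3/2}$, with an explicit law and a negative mean. All results are unconditional.

## 1. Introduction

Throughout, $p$ is an odd prime, $n=(p-1)/2$, and $\ell$ denotes a prime. We write $\{a\}_p$ for the least nonnegative residue of $a$, and put $e(t)=e^{2\pi it}$ and $\psi(t)=\{t\}-1/2$.

Sun [S] studied the order of the list $\{1^2\}_p,\dots,\{n^2\}_p$ through the numbers
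$$s(p)=|\{1\le i<j\le n:\{i^2\}_p>\{j^2\}_p\}|,\qquad t(p)=|\{1\le i<j\le n:\{j^2-i^2\}_p>p/2\}|.$$
For $p\equiv3\pmod 4$ he found their common parity, which involves the class number $h(-p)$. The later papers [PS] and [Wu] also concern parities. Here we determine how this permutation fluctuates as $p$ varies. We do not settle how often it is even; that remains Conjecture 6.1.

The basic quantity is the discrepancy
$$\Delta(p)=\sup_B\Big|\,|\{0\le j<p:(j/p,\{j^2/p\})\in B\}|-p\cdot\operatorname{area}(B)\Big|,$$
where $B$ runs over the boxes $[x_1,x_2)\times[y_1,y_2)\subset[0,1]^2$. Classically $\Delta(p)\ll\sqrt p\log p$, while the box $[0,1/(2\sqrt p))\times[0,1/4)$ gives $\Delta(p)\ge\frac38\sqrt p$.

Boxes of full width correspond to sums of Legendre symbols, and for them the upper bound is the Pólya–Vinogradov inequality. In that case Montgomery and Vaughan [MV] removed the logarithm for almost all $p$. Elliott [E] found the limit law of $h(-p)/\sqrt p$, and Hussain and Lamzouri [HL] found that of the whole path of partial sums (see also [DM]). For a general box the Legendre symbol is twisted by a Kloosterman fraction, and multiplicativity is lost. Limit laws for incomplete quadratic Gauss sums are known on average over the leading coefficient [AM], but here only $p$ varies.

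Our first theorem extends the result of Montgomery and Vaughan to all boxes.

**Theorem 1.1.** *There are absolute constants $c,C>0$ such that*
$$|\{p\le X:\Delta(p)>T\sqrt p\}|\le Ce^{-cT}\pi(X)\qquad(X\ge3,\ T\ge0).\tag{1.1}$$

To describe the limit laws, give $\Omega=\prod_\ell\mathbb Z_\ell^\times$ its Haar probability measure. Let $\langle\cdot\rangle_X$ be the average over primes $X<p\le2X$. A function $\phi$ on $\Omega$ is *periodic* if it depends only on $\omega\bmod q$ for some $q$; then $\phi(p)$ is defined for $p\nmid q$. We say that $Z(p)$ has the *profile* $Z^*\in L^1(\Omega)$ if for every $\varepsilon>0$ some periodic $\phi$ satisfies
$$\mathbb E|Z^*-\phi|<\varepsilon,\qquad\limsup_{X\to\infty}\langle|Z(p)-\phi(p)|\rangle_X<\varepsilon.$$
By the prime number theorem for progressions, finitely many functions with profiles have a joint limiting distribution over the primes, namely that of their profiles.

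For $0\le x\le1$ and real $y$, define
$$\Psi_p(x,y)=\frac1{\sqrt p}\sum_{0\le j<xp}\psi\Big(\frac{j^2}p-y\Big),\qquad \vartheta_\omega(m,x)=\frac{e(1/8)}{\sqrt{2m}}\sideset{}{'}\sum_{0\le b\le2mx}e\Big(-\frac{\omega b^2}{4m}\Big).$$
The dash halves a term lying at an end of the range, and $\vartheta_\omega(m,0)=0$. Series over $m$ involving $\omega$ are summed through the partial sums $m\le2^i$.

**Theorem 1.2.** (i) *For almost every $\omega$, the series*
$$F_\omega(x,y)=-\operatorname{Im}\sum_{m\ge1}\frac{e(-my)}{\pi m}\vartheta_\omega(m,x)\tag{1.2}$$
*converges uniformly. For each $(x,y)$, it is the profile of $\Psi_p(x,y)$.*

(ii) *The function $\Delta(p)/\sqrt p$ has a profile $D$, and all its moments converge to those of $D$.*

*Remark* 1.1. If $p>3$ and $p\equiv3\pmod4$, then $\Psi_p(1,0)=-(h(-p)+1/2)/\sqrt p$. So our limit laws hold jointly with that of the class number.

**Theorem 1.3.** *There are $c_1,c_2>0$ such that for all large $T$,*
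$$\exp(-e^{c_2T})\le\mathbb P(D>T)\le\exp(-e^{c_1T}).\tag{1.3}$$

Tails of this shape are known for character sums [BGGK].

For a permutation $\sigma$ of $\{1,\dots,k\}$, let $N_\sigma(p)$ count the tuples $1\le j_1<\dots<j_k\le n$ for which $\{j_1^2\}_p,\dots,\{j_k^2\}_p$ are ordered like $\sigma(1),\dots,\sigma(k)$.

**Theorem 1.4.** (i) *For every $k\ge2$ and every $\sigma$, the function $p^{1/2-k}\big(N_\sigma(p)-\binom nk/k!\big)$ has a profile, and all its moments converge.*

(ii) *We have $t(p)=p^2/16+O(p\log^4p)$, whereas $(s(p)-p^2/16)/p^{3/2}$ has the profile*
$$\Phi(\omega)=-\frac1{\pi\sqrt2}\sum_{m\ge1}\frac1{m^{3/2}}\sideset{}{'}\sum_{0\le b\le m}\Big(\frac12-\frac bm\Big)\sin\Big(\frac\pi4-\frac{\pi\omega b^2}{2m}\Big).\tag{1.4}$$
*Its mean is*
$$\mathbb E\Phi=-\frac{\pi^3}{768}\Big(1+\frac1{\sqrt2}\Big)\prod_{\ell>2}\big(1+\ell^{-3/2}+\ell^{-5/2}\big)\approx-0.12.\tag{1.5}$$
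*For every $T$, both $\Phi>T$ and $\Phi<-T$ have positive probability.*

*Remark* 1.2. For a random permutation of $n$ letters, the number of inversions has standard deviation about $0.059\,p^{3/2}$. Thus $s(p)$ falls short of the random mean by about two standard deviations on average, yet exceeds it for a positive proportion of primes.

Sections 2–5 contain the proofs of Theorems 1.1–1.4 in turn, and Section 6 states two conjectures.

## 2. Proof of Theorem 1.1

Write $\|\cdot\|$ for the supremum norm in $(x,y)$. For a box $B$ and a function $F$, set
$$F(B)=F(x_2,y_2)-F(x_2,y_1)-F(x_1,y_2)+F(x_1,y_1),\qquad\|F\|_\square=\sup_B|F(B)|\le4\|F\|.$$
The indicator of $y_1\le\{t\}<y_2$ equals $y_2-y_1+\psi(t-y_2)-\psi(t-y_1)$. Hence
$$\Delta(p)=\sqrt p\,\|\Psi_p\|_\square+O(1).\tag{2.1}$$
Put
$$\theta_p(m,x)=\frac1{\sqrt p}\sum_{0\le j<xp}e\Big(\frac{mj^2}p\Big),\qquad\Psi_p^M(x,y)=-\operatorname{Im}\sum_{m\le M}\frac{e(-my)}{\pi m}\theta_p(m,x).$$

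**Lemma 2.1.** *We have $\theta_p(m,x)\ll1$ whenever $p\nmid m$. For $1\le M<p$,*
$$\|\Psi_p^M\|\ll\log2M,\qquad\|\Psi_p-\Psi_p^M\|\ll\frac{\sqrt p\log p}M.\tag{2.2}$$

*Proof.* The first assertion is the Hardy–Littlewood bound $\sum_{j\le N}e(aj^2/q)\ll Nq^{-1/2}+q^{1/2}$ for $\gcd(a,q)=1$ (see [FJK]). It gives the first bound in (2.2).

Truncating the Fourier series of $\psi(t)$ at $M$ leaves an error $O(\min\{1,1/(M\operatorname{dist}(t,\mathbb Z))\})$. Each residue is attained by $j^2$ at most twice. So these errors sum to $O(1+pM^{-1}\log p)$. ∎

For positive $u$ coprime to $2m$ and $r\in\mathbb Z$, define
$$\gamma_u(m,r)=\kappa_u\Big(\frac mu\Big)e\Big(\frac{\bar ur^2}{4m}\Big).$$
Here a bar denotes a modular inverse, and $\kappa_u=1$ or $i$ according as $u\equiv1$ or $3\pmod4$. This function has period $4m$ in $u$. We extend it periodically, with value $0$ when $\gcd(u,2m)>1$.

Let $m^*$ be the product of the odd primes dividing $m$ exactly once. Quadratic reciprocity and the Chinese remainder theorem give
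$$\gamma_u(m,r)=f(u)\prod_{\ell\mid m^*}\Big(\frac u\ell\Big)e\Big(\frac{c_\ell\bar u}\ell\Big),\qquad c_\ell\equiv r^2\,\overline{4m/\ell}\pmod\ell,\tag{2.3}$$
where $|f|\le1$ and $f$ has period $4m/m^*$. The mean of the factor at $\ell$ over the reduced residues is a normalized Gauss sum, of modulus at most
$$\sqrt\ell/(\ell-1)\le\tfrac32\ell^{-1/2}.\tag{2.4}$$

**Lemma 2.2.** *For each integer $M\ge1$ there are coefficients $w_r(x)$, with $|w_r(x)|\le W_r$ and $\sum_{r\in\mathbb Z}W_r\ll\log2M$, such that for $M<m\le2M<p$,*
$$\theta_p(m,x)=\sum_rw_r(x)\gamma_p(m,r)+O\big(M^{-1/2}+(M/p)^{1/2}\big).\tag{2.5}$$

*Proof.* Translate the range $0\le j<xp$ by $vp$, where $|v|\le1/M$. This changes the sum by two sums of length at most $p/M$. By the second derivative test [T, Theorem 5.9], each is
$$\ll(p/M)\sqrt{m/p}+\sqrt{p/m}\ll\sqrt{p/M}.$$
Averaging over $v$ replaces the cutoff by a continuous periodic weight. Its Fourier coefficients $w_r(x)$ are bounded by $W_0=1$ and $W_r=\min(1/|r|,M/r^2)$.

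Gauss's evaluation and the congruence $\overline{4m}/p+\bar p/(4m)\equiv1/(4mp)\pmod1$ give
$$\frac1{\sqrt p}\sum_{j\bmod p}e\Big(\frac{mj^2+rj}p\Big)=\gamma_p(m,r)\,e\Big(-\frac{r^2}{4mp}\Big).\tag{2.6}$$
Dropping the last factor costs $\ll\sum_{r\ne0}Mr^{-2}\min\{1,r^2/(Mp)\}\ll\sqrt{M/p}$. ∎

Write $\partial_ag(u)=g(u+a)\overline{g(u)}$.

**Lemma 2.3.** *Let $\ell$ be odd, $c\in\mathbb Z$ and $g(u)=(\frac u\ell)e(c\bar u/\ell)$. If $\ell\nmid a_1a_2a_3$, then*
$$\sum_{u\bmod\ell}\partial_{a_1}\partial_{a_2}\partial_{a_3}g(u)\ll\sqrt\ell,$$
*with an absolute constant.*

*Proof.* The summand is $(\frac{P(u)}\ell)e(R(u)/\ell)$, where
$$P(u)=\prod_{\epsilon\in\{0,1\}^3}(u+\epsilon_1a_1+\epsilon_2a_2+\epsilon_3a_3)$$
and $R$ is a rational function of degree at most $8$. By Weil's bound for mixed character sums [W, P], such a sum is $O(\sqrt\ell)$ whenever $P$ has a root of odd multiplicity.

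If all multiplicities were even, then $\prod_i(1+z^{a_i})$ would vanish in $\mathbb F_2[z]/(z^\ell-1)$. Evaluation at a primitive $\ell$th root of unity over $\mathbb F_2$ shows that it does not. ∎

The next lemma is the main step. Its proof uses the $q$-analogue of van der Corput's method, due to Heath-Brown [H1] and iterated by Graham and Ringrose [GR].

**Lemma 2.4.** *Let $2M\le X^{2/3}$, $1\le h\le M^{1/8}$ and $|\beta_m|\le1$. Then, uniformly in $r$,*
$$\Big\langle\Big|\sum_{M<m\le2M-h}\beta_m\gamma_p(m+h,r)\overline{\gamma_p(m,r)}\Big|^2\Big\rangle_X\ll M^{2-1/256}.\tag{2.7}$$

*Proof.* Expanding the square produces products $f_1f_2f_3f_4$, in which $f_i(u)$ is $\gamma_u(m_i,r)$ or its conjugate and
$$(m_1,m_2,m_3,m_4)=(m,m+h,m',m'+h).$$
Let $d$ be the product of the primes dividing $m^*$ but not $m_2m_3m_4$. Call $(m,m')$ *good* if $d\ge M^{1/2}$. We have
$$m/d\le(m/m^*)\cdot h\cdot\gcd(m,m')\cdot\gcd(m,m'+h).$$
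So for any other pair, $m/m^*$ or one of the two gcds exceeds $M^{1/8}$. Since $m/m^*$ is squarefull or twice a squarefull number, there are $O(M^{2-1/16})$ such pairs.

*Case* 1. $M<(\log X)^{256}$.

By the Siegel–Walfisz theorem, $\langle f_1f_2f_3f_4\rangle_X$ is within $O(1/M)$ of the mean over the reduced residues modulo $4m_1m_2m_3m_4$. For a good pair, (2.3) and (2.4) bound this mean by $\prod_{\ell\mid d}\frac32\ell^{-1/2}\ll M^{-1/6}$. This proves (2.7).

*Case* 2. $M\ge(\log X)^{256}$.

Before expanding the square, replace the average over primes by the average $A$ over all integers in $(X,2X]$. By positivity this loses a factor $O(\log X)=O(M^{1/256})$. It therefore suffices to show that $A(f_1f_2f_3f_4)\ll M^{-1/128}$ for good pairs.

Put $L=\lceil M^{1/16}\rceil$. Suppose that $|f|,|g|\le1$ and that $f$ has period $q\le8M$. Averaging over the shifts $q,2q,\dots,Lq$ and applying Cauchy's inequality, we get
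$$|A(gf)|^2\le\frac1{L^2}\sum_{1\le i,j\le L}|A(\partial_{(i-j)q}g)|+O(LM/X).$$
Differencing preserves periods, so three applications remove $f_4$, $f_3$ and $f_2$:
$$|A(f_1f_2f_3f_4)|^8\le\mathbb E_{v_2,v_3,v_4}\big|A(\partial_{4v_2m_2}\partial_{4v_3m_3}\partial_{4v_4m_4}f_1)\big|+O(LM/X).$$
Here each $v_i$ is a difference of two independent uniform elements of $\{1,\dots,L\}$.

The triples with $v_2v_3v_4=0$ contribute $O(1/L)$. For the others, replace $A$ by the complete average modulo $4m$, with error $O(M/X)$. Factor this average by (2.3), and apply Lemma 2.3 at each $\ell\mid d$ with $\ell\nmid v_2v_3v_4$. If $d$ has $\nu(d)$ prime factors, the result is at most
$$C^{\nu(d)}(L^3/d)^{1/2}\ll M^{-1/8}.$$
Since $X\ge M^{3/2}$, we conclude that $|A(f_1f_2f_3f_4)|^8\ll M^{-1/16}$. ∎

**Lemma 2.5.** *Let $\delta=1/2000$. If $M\le X^{2/3}$ is a power of $2$, then*
$$\langle\|\Psi_p-\Psi_p^M\|\rangle_X\ll M^{-\delta}.\tag{2.8}$$

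*Proof.* Suppose first that $2M\le X^{2/3}$, and put
$$\Gamma_p(r)=\sup_y\Big|\sum_{M<m\le2M}\frac{\gamma_p(m,r)}me(-my)\Big|,\qquad H=\lfloor M^{1/8}\rfloor.$$
Van der Corput's inequality eliminates $y$ and gives
$$\Gamma_p(r)^2\ll\frac1H+\frac1{HM}\sum_{1\le h<H}\Big|\sum_{M<m\le2M-h}\frac{M^2}{m(m+h)}\gamma_p(m+h,r)\overline{\gamma_p(m,r)}\Big|.$$
By Lemma 2.4 and Cauchy's inequality, $\langle\Gamma_p(r)\rangle_X\ll M^{-1/1024}$. Lemma 2.2 now yields
$$\langle\|\Psi_p^{2M}-\Psi_p^M\|\rangle_X\ll\sum_rW_r\langle\Gamma_p(r)\rangle_X+M^{-1/4}\ll M^{-\delta}.\tag{2.9}$$
Sum these bounds up to the largest power of $2$ not exceeding $X^{2/3}$. By (2.2), what remains is $O(X^{-1/6}\log X)=O(M^{-\delta})$. ∎

*Proof of Theorem* 1.1. By (2.1), it suffices to show that for large $T$,
$$\langle\mathbf 1_{\|\Psi_p\|>T}\rangle_X\ll e^{-cT}.\tag{2.10}$$
Lemma 2.1 gives $\|\Psi_p\|\ll\log p$, so we may assume $T\ll\log X$. Let $M$ be the largest power of $2$ not exceeding $e^{\eta T}$. For a small absolute $\eta>0$, we have $M\le X^{2/3}$ and $\|\Psi_p^M\|\le T/2$. Now (2.10) follows from (2.8) and Markov's inequality. Summing over dyadic intervals gives (1.1). ∎

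## 3. Proof of Theorem 1.2

We approximate by finite sums, as Heath-Brown [H2] did for the divisor problem. The Fresnel integrals below describe the spirals studied by Lehmer [L]. Let $F_\omega^M$ be the part of (1.2) with $m\le M$.

**Lemma 3.1.** *Fix $M$ and $\omega$, and let $p\to\infty$ with $p\equiv\omega\pmod{4\cdot M!}$. Then $\theta_p(m,x)\to\vartheta_\omega(m,x)$ for every $m\le M$ and every $x$. Moreover, $\|\Psi_p^M\|_\square$ tends to a limit $D^M(\omega)$, and*
$$\|F_\omega^M\|_\square\le D^M(\omega)\le4\|F_\omega^M\|+O(1),\tag{3.1}$$
*with an absolute implied constant.*

*Proof.* Apply the truncated Poisson formula [T, Lemma 4.7] and complete the square. Uniformly in $x$, we obtain
$$\theta_p(m,x)=\sum_{b=0}^{2m}e\Big(-\frac{\omega b^2}{4m}\Big)\int_{-b\sqrt p/(2m)}^{(x-b/(2m))\sqrt p}e(mu^2)\,du+O_m(p^{-1/2}).\tag{3.2}$$
Since $\int_{\mathbb R}e(mu^2)\,du=e(1/8)/\sqrt{2m}$, the first assertion follows.

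Among the finitely many fractions $b/(2m)\in[0,1]$ with $m\le M$, let $\xi$ be one nearest to $x$. Put $v=(x-\xi)\sqrt p$. Then (3.2) shows that, uniformly in $x$,
$$\theta_p(m,x)=\vartheta_\omega(m,\xi)+\mathbf 1_{2m\xi\in\mathbb Z}\,e(-\omega m\xi^2)\int_0^ve(mu^2)\,du+o(1).\tag{3.3}$$
The main term is a bounded function of $(\xi,v)$ that does not depend on $p$. For each $\xi$, the range of $v$ increases with $p$. Thus, up to $o(1)$, the number $\|\Psi_p^M\|_\square$ is the supremum of a fixed bounded function over an increasing family of sets. It therefore converges.

The integral in (3.3) is $O(m^{-1/2})$, and $\sum m^{-3/2}<\infty$. This gives the upper bound in (3.1). Pointwise convergence gives the lower bound. ∎

Letting $p\to\infty$ in Lemmas 2.1 and 2.2, we also obtain
$$\vartheta_\omega(m,x)\ll1,\qquad\vartheta_\omega(m,x)=\sum_rw_r(x)\gamma_\omega(m,r)+O(M^{-1/2})\quad(M<m\le2M).\tag{3.4}$$

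*Proof of Theorem* 1.2. The supremum norm is lower semicontinuous under pointwise convergence. So letting $X\to\infty$ in (2.9) and using Lemma 3.1, we get
$$\mathbb E\|F_\omega^{2M}-F_\omega^M\|\ll M^{-\delta},\qquad\mathbb E|D^{2M}-D^M|\ll M^{-\delta}.$$
Hence $F_\omega^{2^i}$ converges uniformly for almost every $\omega$, and $D^{2^i}$ converges almost everywhere to some $D$. For powers $M$ of $2$,
$$\mathbb E\|F_\omega-F_\omega^M\|+\mathbb E|D-D^M|\ll M^{-\delta}.\tag{3.5}$$
The functions $F_\omega^M(x,y)$ and $D^M$ are periodic. By (2.1), (2.8), (3.5) and Lemma 3.1, they serve as $\phi$ in the definition of a profile. The moments converge because of (1.1). ∎

## 4. Proof of Theorem 1.3

Let $P^+(m)$ be the largest prime factor of $m$, with $P^+(1)=1$. We form a martingale by ordering terms by $P^+(m)$, a device familiar from random multiplicative functions [Ha].

**Lemma 4.1.** *There are $c,C>0$ such that $\mathbb P(\|F_\omega\|>C\log z)\ll e^{-c\sqrt z}$ for all large $z$.*

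*Proof.* For $i\ge0$ put $M=2^i$ and $z_i=\max(z,i^{20})$. Divide the integers $M<m\le2M$ into three classes:

(a) $P^+(m)\le z_i$;

(b) $P^+(m)>z_i$ and $P^+(m)^2\mid m$;

(c) the remaining ones.

By (3.4), the $m$th term of (1.2) is $O(1/m)$. The integers with $P^+(m)\le z$ have reciprocal sum $O(\log z)$. If $i^{20}>z$, Rankin's trick with $\eta=1/\log i$ gives
$$\sum_{\substack{m>2^i\\P^+(m)\le i^{20}}}\frac1m\le2^{-i\eta}\prod_{\ell\le i^{20}}(1-\ell^{\eta-1})^{-1}\le2^{-i/\log i}(\log i)^{O(1)},$$
which is summable in $i$. So the classes (a) contribute $O(\log z)$ in all. The classes (b) contribute $\ll\sum_i\sum_{\ell>z_i}\ell^{-2}\ll1$.

Now fix $i,x,y$, and let $Y_\ell$ be the sum of the terms in class (c) with $P^+(m)=\ell$. Then $Y_\ell\ll1/\ell$, and $Y_\ell$ depends only on the components of $\omega$ at primes up to $\ell$. By (2.3), (2.4) and (3.4), its mean over the component at $\ell$ is $O((i+1)\ell^{-3/2})$. Since $\sum_{\ell>z_i}\ell^{-2}\ll1/z_i$, the Azuma–Hoeffding inequality gives
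$$\sum_\ell Y_\ell\ll z_i^{-1/4}+(i+1)z_i^{-1/2}\tag{4.1}$$
outside an event of probability at most $2\exp(-c'\sqrt{z_i})$.

As a function of $x$, this sum is constant on each of $O(M^2)$ points and intervals that do not depend on $\omega$. Its derivative in $y$ is $O(M)$. It therefore suffices to test $O(M^4)$ points $(x,y)$, at the cost of an error $O(1/M)$.

These errors and the bounds (4.1) sum over $i$ to $O(1)$. The exceptional probabilities sum to
$$\ll\sum_i2^{4i}\exp\big(-\tfrac{c'}2(\sqrt z+i^{10})\big)\ll e^{-c'\sqrt z/2}.\qquad∎$$

*Proof of Theorem* 1.3. By (3.1), almost surely $\|F_\omega\|_\square\le D\le4\|F_\omega\|+O(1)$. So Lemma 4.1 gives the upper bound.

For the lower bound, note that $\vartheta_\omega(m,1)=\gamma_\omega(m,0)$ by (2.6) and Lemma 3.1. When $\omega\equiv3\pmod4$, the box $[0,1)\times[0,1/2)$ therefore gives
$$D\ge\frac2\pi\sum_{m\text{ odd}}\frac1m\Big(\frac m\omega\Big).$$
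Let $\mathcal A$ be the event that $\omega\equiv3\pmod4$ and $(\frac\ell\omega)=1$ for all odd $\ell\le z$. It has probability $2^{-\pi(z)}$. Given $\mathcal A$, the symbol $(\frac m\omega)$ has mean $0$ or $1$ for each odd $m$, and mean $1$ if $m\le z$. Hence $\mathbb E(D\mid\mathcal A)\ge2c\log z$ for some absolute $c>0$. By Cauchy's inequality,
$$c\,2^{-\pi(z)}\log z\le\mathbb E(D\mathbf 1_{D>c\log z})\le(\mathbb ED^2)^{1/2}\,\mathbb P(D>c\log z)^{1/2}.$$
Taking $z=e^{T/c}$ completes the proof. ∎

## 5. Proof of Theorem 1.4

The first lemma is a deterministic form of Hoeffding's decomposition, which is used for random permutations in [JNZ]. Put
$$Q(x,y)=\sum_{i=1}^k\frac{x^{i-1}(\frac12-x)^{k-i}\,y^{\sigma(i)-1}(1-y)^{k-\sigma(i)}}{(i-1)!\,(k-i)!\,(\sigma(i)-1)!\,(k-\sigma(i))!}.$$
For bounded measurable $F$, let $\widetilde F(x,y)=F(x,0)-F(x,y)$ and
$$\Lambda_\sigma(F)=\int_0^1\Big(Q_y(\tfrac12,y)\widetilde F(\tfrac12,y)-\int_0^{1/2}Q_{xy}(x,y)\widetilde F(x,y)\,dx\Big)dy.$$

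**Lemma 5.1.** *We have $t(p)=p^2/16+O(p\log^4p)$ and*
$$N_\sigma(p)=\frac1{k!}\binom nk+p^{k-1/2}\Lambda_\sigma(\Psi_p)+O_k(p^{k-1}\log^{2k}p).\tag{5.1}$$

*Proof.* Identify $\mathbb F_p$ with $\{0,\dots,p-1\}$. The Fourier norm of a function, meaning the sum of the moduli of its Fourier coefficients, is submultiplicative. The identity
$$\mathbf 1_{a<b}=\{(a-b)/p\}-\{a/p\}+\{b/p\}$$
shows that a comparison has Fourier norm $O(\log p)$. Let $f$ be the indicator of the tuples $((a_i,b_i))_{i\le k}$ with $0<a_1<\dots<a_k<n+1$ and with the $b_i$ ordered like $\sigma$. It is a product of $2k$ comparisons, so its Fourier norm is $O_k(\log^{2k}p)$.

Write the counting measure on $\{(j,j^2)\}\subset\mathbb F_p^2$ as $\lambda+\nu$, where $\lambda$ gives mass $1/p$ to every point. The integral of any additive character against $\nu$ has modulus at most $\sqrt p$. Expand $N_\sigma(p)=\int f\,d(\lambda+\nu)^{\otimes k}$.

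The term without $\nu$ is $p^{-k}\binom nk\binom pk=\binom nk/k!+O_k(p^{k-1})$. The terms with at least two factors $\nu$ are $O_k(p^{k-1}\log^{2k}p)$. Those with one factor sum to $\int g\,d\nu$, where $g(a,b)$ vanishes unless $1\le a\le n$, and then
$$g(a,b)=p^{1-k}\sum_{i=1}^k\binom{a-1}{i-1}\binom{n-a}{k-i}\binom b{\sigma(i)-1}\binom{p-1-b}{k-\sigma(i)}=p^{k-1}Q\Big(\frac ap,\frac bp\Big)+O_k(p^{k-2}).$$
Now use
$$Q(x,\{t\})=\int_0^1Q(x,y)\,dy+\int_0^1Q_y(x,y)\big(\psi(t)-\psi(t-y)\big)\,dy$$
at $(x,t)=(j/p,j^2/p)$, and sum by parts over $0\le j<p/2$. This gives $\int g\,d\nu=p^{k-1/2}\Lambda_\sigma(\Psi_p)+O_k(p^{k-1})$, which proves (5.1).

For $t(p)$, take $k=2$ and replace the condition on the $b_i$ by $\{b_2-b_1\}_p>p/2$. Then $g$ depends on $a$ alone, so $\int g\,d\nu=0$. The term without $\nu$ is $\frac np\binom n2=p^2/16+O(p)$. ∎

*Proof of Theorem* 1.4. (i) The functional $\Lambda_\sigma$ is bounded for the supremum norm and respects bounded pointwise convergence. By (5.1), (2.8), (3.5) and Lemma 3.1, the profile is $\Lambda_\sigma(F_\omega)$. The moments converge by (2.10).

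(ii) For inversions we have $Q_y=\frac12-2x$. Since $\int_0^1F_\omega(x,y)\,dy=0$, the profile is
$$\Phi(\omega)=-\frac12F_\omega(\tfrac12,0)+2\int_0^{1/2}F_\omega(x,0)\,dx.\tag{5.2}$$
Substituting (1.2) gives (1.4), with convergence in $L^1(\Omega)$.

*The mean.* By the formula for Ramanujan sums, the sine in (1.4) has mean
$$\frac1{\sqrt2\,\varphi(4m)}\sum_{d\mid\gcd(4m,b^2)}d\,\mu(4m/d).$$
Let $d^\sharp$ be the least positive integer whose square is divisible by $d$. Then $d\mid b^2$ if and only if $d^\sharp\mid b$. Also $w=2m/d^\sharp$ is an integer when $d\mid4m$, and
$$\sideset{}{'}\sum_{\substack{0\le b\le m\\d^\sharp\mid b}}\Big(\frac12-\frac bm\Big)=\begin{cases}1/(4w)&\text{if }w\text{ is odd},\\0&\text{if }w\text{ is even}.\end{cases}$$
Therefore
$$\mathbb E\Phi=-\frac1{8\pi}\sum_{m\ge1}\frac{a(m)}{m^{3/2}},\qquad a(m)=\frac1{\varphi(4m)}\sum_{\substack{d\mid4m\\2m/d^\sharp\text{ odd}}}\mu\Big(\frac{4m}d\Big)\frac{d\,d^\sharp}{2m}.$$
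The function $a$ is multiplicative. We have $a(2)=2$ and $a(2^i)=0$ for $i\ge2$, while for odd $\ell$,
$$a(\ell^{2i})=\ell^{-i},\qquad a(\ell^{2i+1})=\ell^{-i}(1+1/\ell).$$
The Euler factors are thus $1+1/\sqrt2$ and $(1+\ell^{-3/2}+\ell^{-5/2})/(1-\ell^{-4})$. Since $\prod_{\ell>2}(1-\ell^{-4})^{-1}=\pi^4/96$, we obtain (1.5).

*Unboundedness.* On $[0,1/2]$ we have $\frac12-2x=\frac4{\pi^2}\sum_rr^{-2}\cos2\pi rx$, where from now on $r$ runs over the positive odd integers. Apply this to $p^{-1/2}\sum_{0\le j<p/2}(\frac12-\frac{2j}p)e(mj^2/p)$. By (2.6) and Lemma 3.1, formula (5.2) becomes
$$\Phi(\omega)=-\frac2{\pi^3}\sum_m\sum_r\frac{\operatorname{Im}\gamma_\omega(m,r)}{mr^2}.\tag{5.3}$$

Fix $\epsilon=\pm1$ and a large $z$. Let $\mathbb E'$ be expectation for the probability measure whose density is proportional to
$$\mathbf 1_{\omega\equiv1\ (\mathrm{mod}\ 4)}\prod_{2<\ell\le z}\big(1+\epsilon\operatorname{Im}\gamma_\omega(\ell,1)\big).$$
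For $\omega\equiv1\pmod4$, the function $\gamma_\omega(\ell,1)$ is a constant of modulus $1$ times $(\frac\omega\ell)e(\overline{4\omega}/\ell)$. So this is a product measure with bounded density, and by (2.4),
$$\mathbb E'\operatorname{Im}\gamma_\omega(\ell,1)=\epsilon/2+O(\ell^{-1/2})\qquad(2<\ell\le z).$$
Call $\ell\mid m^*$ *resonant* for $(m,r)$ if $\ell\le z$ and $m/\ell\equiv\pm r^2\pmod\ell$. At every other $\ell\mid m^*$, the factor in (2.3) has $\mathbb E'$-mean $O(\ell^{-1/2})$, by (2.4) and orthogonality.

Put $\Sigma=\sum_{2<\ell\le z}1/\ell$. We split the mean of the double sum in (5.3) into three parts.

1. Pairs with no resonant prime contribute $\ll\sum_mm^{-1}\prod_{\ell\mid m^*}C\ell^{-1/2}\ll1$.

2. Consider the pairs $(m,r)=(\ell r^2,r)$ with $\ell$ resonant. Those with $r=1$ contribute $\epsilon\Sigma/2+O(1)$. The others contribute at most $(\pi^4/96-1)\Sigma<\Sigma/50$ in modulus.

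3. For any remaining pair, let $\ell$ be the largest resonant prime, and put $u=m/\ell$ and $q=P^+(u^*)$. Then $\ell$ divides $u^2-r^4\ne0$, so there are $O(\log2ur)$ choices of $\ell$ for given $u$ and $r$. Either $q<\ell$, or $q$ is a nonresonant prime factor of $m^*$. In both cases $|\mathbb E'\gamma_\omega(m,r)|/m\ll1/(u\sqrt q)$. Since $u/u^*$ is squarefull or twice a squarefull number, the contribution is
$$\ll\sum_r\sum_u\frac{\log2ur}{r^2u\sqrt{P^+(u^*)}}\ll1+\sum_{q\text{ prime}}\frac{\log^2q}{q^{3/2}}\ll1.$$

Thus $-\epsilon\,\mathbb E'\Phi\ge\frac2{\pi^3}(\frac12-\frac1{50})\Sigma-O(1)$, which tends to infinity with $z$. Hence $\Phi$ is essentially unbounded in both directions. ∎

## 6. Some conjectures

The methods above say nothing about the parity of $s(p)$.

**Conjecture 6.1.** *In each of the classes $p\equiv1,5,7\pmod8$, the parity of $s(p)$ is equidistributed and asymptotically independent of $(s(p)-p^2/16)/p^{3/2}$.*

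*Remark* 6.1. For $p\equiv7\pmod8$, Sun's theorem turns the first assertion into the old question, going back to Dirichlet, of how often $((p-1)/2)!\equiv1\pmod p$.

Theorem 1.3 suggests the true maximal order of the discrepancy.

**Conjecture 6.2.** *We have $\Delta(p)\ll\sqrt p\log\log p$ for all odd primes $p$.*
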